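\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}

\newcommand{\Isometry}{\mathbf{Isometry}}
\newcommand{\CPTP}{\mathbf{CPTP}}
\newcommand{\Mat}{\mathbf{Mat}}
\newcommand{\catD}{\mathbf{D}}
\newcommand{\catP}{\mathbf{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\hF}{\widehat{F}}
\newcommand{\init}{\mathord{\text{\textexclamdown}}}
\newcommand{\term}{\mathord{!}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\gen}[1]{\underline{#1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
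\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\title{Measurement as hiding: a short proof that\\
quantum channels complete the isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Huot and Staton characterized the quantum channels between
finite-dimensional C*-algebras as the completion of the bipermutative
category of isometries with hiding. We give a short, self-contained
proof of their theorem.

First, we show that in every model with hiding, a measurement followed
by re-preparation is an isometry followed by discarding. This one
equation reduces the theorem to full matrix algebras, where it comes
down to a fact about Gram matrices. No classification of
$*$-homomorphisms is needed, nor any dilation theory for direct sums.

Second, we settle how strict the universal property is. The extending
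functor always preserves tensor products up to a canonical isomorphism,
but not always on the nose, as was originally stated. We determine
exactly when it does, and we obtain the fully strict statement, for all
targets, by renaming the objects of the category of channels.
\end{abstract}

\section{Introduction}

An observer who cannot see the whole of a quantum system will describe
its pure evolution by a noisy channel, and will see some of its data as
classical. Huot and Staton~\cite{HS19} turned this account into a
theorem: quantum channels are what results from adding hiding to
isometries as freely as possible. The purpose of this paper is to show
that their theorem has a simple reason.

The argument has three steps:
\begin{itemize}
\item With hiding alone, any interpretation of isometries extends to
channels between matrix algebras (Prop.~\ref{prop:matrix}). This step
is known~\cite{HS18}, and we include its proof.
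\item Measurement is itself a kind of hiding, in every model
(Lemma~\ref{lem:key}).
\item Therefore one formula extends the interpretation to all channels,
and the checks are formal (Thm.~\ref{thm:main}).
\end{itemize}
We begin with the statement (\S\ref{sec:intro-statement}), then explain
the idea of the proof (\S\ref{sec:intro-idea}) and a point of
strictness on which the original statement needs amending
(\S\ref{sec:intro-strict}).

\subsection{Hiding and the completion theorem}
\label{sec:intro-statement}

Systems can be placed side by side ($\otimes$) or treated as
alternatives ($\oplus$). A category with both operations is called
bipermutative, and it admits hiding when the unit $I$ of $\otimes$ is
terminal. The category $\Isometry$ of isometries does not admit hiding,
whereas the category $\CPTP$ of channels does. The functor
$\EE\colon\Isometry\to\CPTP$ between them preserves $\otimes$. For
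$\oplus$ it is only colax: there is a comparison map
$\varphi\colon\EE(m\oplus n)\to\EE m\oplus\EE n$, which measures which
alternative holds.

\begin{theorem*}[\ref{thm:main}, paraphrased]
Let $\catD$ be a bipermutative category with terminal $I$. Every colax
bipermutative functor $(F,\psi)$ from $\Isometry$ to $\catD$ factors
uniquely as
\[
\begin{tikzcd}[column sep=large]
\Isometry \ar[r,"{(\EE,\varphi)}"] \ar[dr,"{\forall (F,\psi)}"']
 & \CPTP \ar[d,dotted,"\exists!\hF"] \\
 & \catD
\end{tikzcd}
\]
where $\hF$ is a bipermutative functor that preserves $\oplus$ strictly
and $\otimes$ up to the distributivity isomorphisms of $\catD$.
\end{theorem*}

\subsection{Measurement and retracts}
\label{sec:intro-idea}

An algebra $A=\bigoplus_i\MM_{n_i}$ is a retract of a single matrix
algebra $\MM_d$, with $d=\sum_i n_i$. The map $s_A$ includes $A$ as the
block diagonal matrices, and the measurement $\varphi_A$ reads the
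blocks off again. In the same way $\bigoplus_i Fn_i$ is a retract of
$Fd$ in $\catD$, through maps $t_A$ and $\psi_A$. So once we have an
extension $G$ of $F$ to channels between matrix algebras, the only
candidate for $\hF$ on $f\colon A\to B$ is
\[
\hF(f)=\psi_B\circ G(s_B\circ f\circ\varphi_A)\circ t_A .
\]
This is a functor as soon as $G$ sends the idempotent $s_A\varphi_A$ to
the idempotent $t_A\psi_A$. It does, because both can be computed by
the same recipe: write the number of the block into a fresh register,
then discard the register. That the recipe is valid in an arbitrary
$\catD$ is a three-line consequence of the axioms for $\psi$.

\subsection{Strictness}
\label{sec:intro-strict}

In \cite[Thm.~V.6]{HS19} the functor $\hF$ is asserted to preserve
$\otimes$ on the nose. Read literally, this can fail. Only one of the
two distributive laws is an equality in a bipermutative category, but
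some instances of the other happen to be equalities in $\CPTP$, and a
strict functor would impose them on $\catD$. Example~\ref{ex:counter}
is a small counterexample.

The defect concerns only the names of objects, and we recover the
original conclusion in two ways. For $\CPTP$ itself, we show that it
holds precisely when those distributors are identities in $\catD$
(Thm.~\ref{thm:main}(3)). For an equivalent category with the same
channels and more names for its objects, it holds for every $\catD$
(Thm.~\ref{thm:strict}).

\medskip
\paragraph*{Summary}
Section~\ref{sec:prel} fixes the definitions. The proof occupies
Sections~\ref{sec:matrix} and~\ref{sec:channels}.
Section~\ref{sec:strict} is about strictness, and
Section~\ref{sec:context} discusses earlier work.

\section{Bipermutative categories and quantum theories}
\label{sec:prel}

We set out the categorical framework (\S\ref{sec:biperm}) and then the
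two models (\S\ref{sec:models}), both following~\cite{HS19}. In
expressions such as $X\otimes f$, an object stands for its identity
morphism.

\subsection{Bipermutative categories}
\label{sec:biperm}

\begin{definition}[\cite{May}]
A \emph{bipermutative category} has two strict symmetric monoidal
structures $(\oplus,N,\gamma)$ and $(\otimes,I,\gamma')$ such that
\begin{gather*}
(X\oplus Y)\otimes Z=(X\otimes Z)\oplus(Y\otimes Z),\\
N\otimes X=N=X\otimes N
\end{gather*}
hold for objects and morphisms alike, subject to the usual coherence
laws. The other distributor is the natural isomorphism
\[
\delta_{Z;X,Y}\colon (Z\otimes X)\oplus(Z\otimes Y)\to
Z\otimes(X\oplus Y)
\]
given by $\gamma'\circ(\gamma'\oplus\gamma')$. Of its coherence laws we
use only
\begin{equation}\label{eq:delta}
\delta_{I;X,Y}=\id,\qquad
\delta_{I\oplus I;X,Y}=X\oplus\gamma_{X,Y}\oplus Y .
\end{equation}
\end{definition}

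(The definition in \cite{HS19} names the opposite distributor as the
strict one, while its tensor product of lists and its axiom for colax
functors use the side chosen here. The two conventions are mirror
images, and nothing below depends on the choice.)

\begin{definition}
A \emph{colax bipermutative functor} $(F,\psi)$ is a functor $F$ that
strictly preserves $(\otimes,I,\gamma')$ and $N$, with a natural
transformation $\psi_{X,Y}\colon F(X\oplus Y)\to FX\oplus FY$ that is
associative and symmetric and satisfies
\begin{gather}
\psi_{X,N}=\id=\psi_{N,X},\label{eq:unit}\\
\psi_{X,Y}\otimes FZ=\psi_{X\otimes Z,\,Y\otimes Z}.\label{eq:dist}
\end{gather}
\end{definition}

\begin{definition}
A \emph{$\otimes$-strong bipermutative functor} is a functor $H$ that
strictly preserves $(\oplus,N,\gamma)$ and $I$, with a natural
isomorphism $\mu_{X,Y}\colon H(X\otimes Y)\to HX\otimes HY$ such that
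\begin{equation}\label{eq:strong}
\begin{aligned}
\mu_{I,X}&=\id=\mu_{X,I},\\
(\mu_{X,Y}\otimes HZ)\,\mu_{X\otimes Y,Z}
 &=(HX\otimes\mu_{Y,Z})\,\mu_{X,Y\otimes Z},\\
\mu_{Y,X}\,H(\gamma')&=\gamma'\,\mu_{X,Y},\\
\mu_{X\oplus Y,Z}&=\mu_{X,Z}\oplus\mu_{Y,Z}.
\end{aligned}
\end{equation}
It is \emph{strict} when $\mu$ is the identity.
\end{definition}

We write $\term$ for maps into a terminal object and $\init$ for maps
out of an initial one. Hiding makes $\oplus$ a coproduct. This was
observed in \cite[Prop.~II.4]{HS19}; the argument is of a kind due to
Fox~\cite{Fox}.

\begin{lemma}\label{lem:coproduct}
In a bipermutative category with terminal $I$, the object $N$ is
initial, and $X_1\oplus\dots\oplus X_k$ is a coproduct with injections
$\kappa_i=\init\oplus\dots\oplus X_i\oplus\dots\oplus\init$. Each
functor $(-)\otimes Y$ sends injections to injections, and the
codiagonal $\nabla\colon X\oplus\dots\oplus X\to X$ is
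$\term_{I\oplus\dots\oplus I}\otimes X$.
\end{lemma}

\begin{proof}
There is a map $X\otimes\term_N\colon N\to X$. It is the only one,
since for any $f\colon N\to X$,
\[
f=f\,(N\otimes\term_N)=(X\otimes\term_N)(f\otimes N)=X\otimes\term_N .
\]
Thus $\init\otimes Y=\init$, and so $\kappa_i\otimes Y=\kappa_i$.

The map $\nabla_X=\term_{I\oplus\dots\oplus I}\otimes X$ is natural in
$X$, and $\nabla_X\kappa_i=(\term\,\kappa_i)\otimes X=\id$. It remains
to treat binary coproducts. The map $\nabla(f\oplus g)$ restricts to
$f$ and $g$ along the injections. For uniqueness, \eqref{eq:delta} and
the naturality of $\delta$ along $\term\colon I\oplus I\to I$ give
\[
\nabla_{X\oplus Y}\,(X\oplus\gamma_{X,Y}\oplus Y)
=\nabla_X\oplus\nabla_Y .
\]
Precomposing with $X\oplus\init\oplus Y$ gives
$\nabla_{X\oplus Y}(\kappa_1\oplus\kappa_2)=\id$. Hence every $h$ out
of $X\oplus Y$ equals $\nabla(h\kappa_1\oplus h\kappa_2)$.
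\end{proof}

We write $[f_i]_i$ for copairing. By naturality,
$f\oplus g=[\kappa_1f,\kappa_2g]$ and $\gamma=[\kappa_2,\kappa_1]$.

\subsection{Isometries and channels}
\label{sec:models}

\begin{definition}
The objects of $\Isometry$ are the natural numbers, and a morphism
$m\to n$ is a complex $n\times m$ matrix $V$ with $V^*V=1$. The
operations $\oplus$ and $\otimes$ are the block sum and the Kronecker
product. The unit $0$ is initial.
\end{definition}

\begin{definition}
The objects of $\CPTP$ are finite lists $[n_1,\dots,n_k]$ of positive
integers, standing for the algebras $\bigoplus_i\MM_{n_i}(\CC)$. The
morphisms are the completely positive trace-preserving maps, or
\emph{channels}. On lists, $\oplus$ is concatenation and
$[m_i]_i\otimes[n_j]_j=[m_in_j]_{(i,j)}$, in lexicographic order. On
channels they are the direct sum and the tensor product of linear maps,
so that $\kappa_i\otimes\kappa_j=\kappa_{(i,j)}$. The unit $[1]$ is
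terminal, and $\term$ is the trace.
\end{definition}

It is convenient to write $[0]$ for the empty list. Let $\Mat$ be the
full subcategory of $\CPTP$ on the \emph{matrix algebras} $[n]$,
$n\geq0$.

\begin{definition}
The colax bipermutative functor $(\EE,\varphi)$ from $\Isometry$ to
$\CPTP$ is given by $\EE n=[n]$, $\EE V=V(-)V^*$ and
\[
\varphi_{m,n}\begin{pmatrix}P&Q\\R&S\end{pmatrix}=(P,S).
\]
\end{definition}

\begin{notation}
From now on, $\catD$ is a bipermutative category with terminal $I$, and
$(F,\psi)\colon\Isometry\to\catD$ is a colax bipermutative functor. A
functor $H\colon\CPTP\to\catD$ \emph{extends} $(F,\psi)$ if $H\EE=F$
and $H\varphi=\psi$. Whatever we prove about $(\catD,F,\psi)$ applies
in particular to $(\CPTP,\EE,\varphi)$.
\end{notation}

\section{Channels between matrix algebras}
\label{sec:matrix}

This section does not involve $\oplus$. Its result is
\cite[Thm.~5]{HS18}, and we follow the argument given there. We also
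prove the case of Stinespring's theorem~\cite{Stinespring} on which it
rests, by Choi's method~\cite{Choi}.

\begin{definition}
A \emph{dilation} of a channel $f\colon[m]\to[n]$ is a number $e$ with
an isometry $V\colon m\to e\otimes n$ such that
$f=(\term_{[e]}\otimes[n])\circ\EE V$.
\end{definition}

\begin{lemma}\label{lem:dilation}
Every channel $f\colon[m]\to[n]$ has a dilation with $e=mn$. If $(e,V)$
and $(e',V')$ are dilations of $f$ and $e\leq e'$, then
$V'=(U\otimes n)V$ for some isometry $U\colon e\to e'$.
\end{lemma}

\begin{proof}
A linear map $V\colon\CC^m\to\CC^e\otimes\CC^n$ amounts to a family of
vectors $v_{xi}\in\CC^e$, through $V\ket x=\sum_i v_{xi}\otimes\ket i$.
The equation $f=\Tr_e(V(-)V^*)$ then says that
\[
\bra i\,f(\ket x\bra y)\,\ket j=\langle v_{yj},v_{xi}\rangle
\qquad\text{for all }x,y,i,j.
\]
The numbers on the left are the entries of the $mn\times mn$ matrix
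$C=(\id\otimes f)(\sum_{x,y}\ket{xx}\bra{yy})$, which is positive
because $f$ is completely positive. So the rows of $\sqrt C$ are a
solution. The resulting $V$ is an isometry, because
$\bra yV^*V\ket x=\Tr f(\ket x\bra y)=\langle y|x\rangle$.

Any two solutions have the same inner products. Therefore
$v_{xi}\mapsto v'_{xi}$ defines a linear isometry between their spans.
As $e\leq e'$, it extends to an isometry $U\colon\CC^e\to\CC^{e'}$.
\end{proof}

\begin{proposition}\label{prop:matrix}
There is a strict symmetric monoidal functor
$G\colon(\Mat,\otimes)\to(\catD,\otimes)$ with $G\EE=F$, given by
\[
G[n]=Fn,\qquad Gf=(\term_{Fe}\otimes Fn)\circ FV
\]
for any dilation $(e,V)$ of $f\colon[m]\to[n]$.
\end{proposition}

\begin{proof}
The choice of dilation is immaterial, by Lemma~\ref{lem:dilation} and
the equation $\term\circ FU=\term$. Taking $e=1$ shows that $G\EE=F$,
so $G$ preserves identities and $\gamma'$.

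Let $(e,V)$ dilate $f\colon[m]\to[n]$ and let $(e',W)$ dilate
$g\colon[n]\to[p]$. Functoriality of $\otimes$ gives
\begin{multline*}
(\term_{Fe'}\otimes Fp)\circ FW\circ(\term_{Fe}\otimes Fn)\circ FV\\
=(\term_{F(e\otimes e')}\otimes Fp)\circ F\big((e\otimes W)V\big).
\end{multline*}
For $\EE$, this says that $(e\otimes W)V$ dilates $gf$. For $F$, it
then says that $Gg\circ Gf=G(gf)$.

Finally, $V\otimes q$ dilates $f\otimes[q]$, so
$G(f\otimes[q])=Gf\otimes Fq$. Conjugating by $\gamma'$ gives the same
equation on the other side, and composing the two shows that $G$
preserves $\otimes$.
\end{proof}

\section{Channels with classical data}
\label{sec:channels}

We now pass from matrix algebras to their direct sums. Everything
follows from one lemma (\S\ref{sec:key}), which involves no linear
algebra.

\subsection{Measurement as hiding}
\label{sec:key}

\begin{notation}
Let $A=[n_1,\dots,n_k]$ and $d=\sum_in_i$.
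\begin{itemize}
\item The block inclusion
$\init\oplus\dots\oplus n_i\oplus\dots\oplus\init$ in $\Isometry$ is
written $\iota_i\colon n_i\to d$.
\item Iterating $\psi$ gives
$\psi_A=\psi_{n_1,\dots,n_k}\colon Fd\to\bigoplus_iFn_i$, which is the
identity when $k\leq1$. We use the second notation also when some $n_i$
are zero. By induction, this map is natural in each $n_i$ and satisfies
the $k$-ary forms of \eqref{eq:unit} and \eqref{eq:dist}.
\item In the other direction we have
$t_A=[F\iota_i]_i\colon\bigoplus_iFn_i\to Fd$.
\item For $(\EE,\varphi)$, these two maps are written
$\varphi_A\colon[d]\to A$ and $s_A\colon A\to[d]$.
\end{itemize}
\end{notation}

\begin{lemma}\label{lem:key}
The following hold in $\catD$.
\begin{enumerate}
\item[(a)] $\psi_A\circ F\iota_i=\kappa_i$, and hence
$\psi_A\circ t_A=\id$.
\item[(b)] $\term_{Fe}\otimes Fn=\nabla\circ\psi_{n,\dots,n}$, with $e$
copies of $n$.
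\item[(c)] $t_A\circ\psi_A=
(\term_{Fk}\otimes Fd)\circ F(\iota_1\oplus\dots\oplus\iota_k)$.
\end{enumerate}
\end{lemma}

The isometry $\iota_1\oplus\dots\oplus\iota_k\colon d\to k\otimes d$ in
(c) sends a vector $v$ of the $i$th block to $\ket i\otimes v$. It
writes down the number of the block.

\begin{proof}
(a) By naturality and \eqref{eq:unit},
\[
\psi_A\,F\iota_i
=(\init\oplus\dots\oplus Fn_i\oplus\dots\oplus\init)\,
 \psi_{0,\dots,n_i,\dots,0}=\kappa_i .
\]

(b) Since $I$ is terminal,
$\term_{Fe}=\term_{I\oplus\dots\oplus I}\circ\psi_{1,\dots,1}$. Tensor
this with $Fn$, and apply Lemma~\ref{lem:coproduct} and
\eqref{eq:dist}.

(c) By (b) and naturality,
\begin{align*}
(\term_{Fk}\otimes Fd)\,F(\textstyle\bigoplus_i\iota_i)
&=\nabla\,\psi_{d,\dots,d}\,F(\textstyle\bigoplus_i\iota_i)\\
&=\nabla\,(\textstyle\bigoplus_iF\iota_i)\,\psi_A\\
&=t_A\,\psi_A .\qedhere
\end{align*}
\end{proof}

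\begin{corollary}\label{cor:key}
$G(s_A\varphi_A)=t_A\psi_A$.
\end{corollary}

\begin{proof}
For $\EE$, part (c) says that $\bigoplus_i\iota_i$ dilates
$s_A\varphi_A$. For $F$, it then computes $G(s_A\varphi_A)$.
\end{proof}

\subsection{The completion theorem}

\begin{theorem}\label{thm:main}
Let $\catD$ be a bipermutative category with terminal $I$, and let
$(F,\psi)\colon\Isometry\to\catD$ be a colax bipermutative functor.
\begin{enumerate}
\item[(1)] Exactly one functor $\hF\colon\CPTP\to\catD$ extends
$(F,\psi)$ and strictly preserves $\oplus$ and $N$.
\item[(2)] Exactly one natural transformation
$\mu_{A,B}\colon\hF(A\otimes B)\to\hF A\otimes\hF B$ is the identity on
pairs of matrix algebras. It makes $\hF$ a $\otimes$-strong
bipermutative functor.
\item[(3)] A strict bipermutative functor extending $(F,\psi)$ exists
if and only if the distributors
\begin{equation}\label{eq:S}
[Fm\otimes\kappa_j]_j\colon
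\textstyle\bigoplus_j(Fm\otimes Fn_j)\to Fm\otimes\bigoplus_jFn_j
\end{equation}
are identities for all positive $m,n_1,\dots,n_k$. In that case it is
unique and equal to $\hF$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) \underline{Existence}: put $\hF[n_1,\dots,n_k]=\bigoplus_iFn_i$,
and for $f\colon A\to B$ put
\begin{equation}\label{eq:def}
\hF f=\psi_B\circ G(s_B\,f\,\varphi_A)\circ t_A .
\end{equation}
We use $\varphi s=\id$, $\psi t=\id$ and $G(s\varphi)=t\psi$. First,
$\hF(\id_A)=\psi_At_A\psi_At_A=\id$. Next, for $g\colon B\to C$,
\begin{align*}
\hF g\circ\hF f
&=\psi_C\,G(s_Cg\varphi_B)\,t_B\psi_B\,G(s_Bf\varphi_A)\,t_A\\
&=\psi_C\,G(s_C\,g\,\varphi_Bs_B\,\varphi_Bs_B\,f\,\varphi_A)\,t_A\\
&=\hF(gf).
\end{align*}
So $\hF$ is a functor. It agrees with $G$ on $\Mat$, where $\varphi_A$,
$s_A$, $\psi_A$ and $t_A$ are identities, so $\hF\EE=F$. Also
\begin{align*}
\hF\varphi_A&=\psi_A\,G(s_A\varphi_A)=\psi_A,\\
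\hF s_A&=G(s_A\varphi_A)\,t_A=t_A .
\end{align*}
Together with \eqref{eq:unit}, the first line shows that
$\hF\varphi=\psi$. By Lemma~\ref{lem:key}(a) in both categories, the
injections $\kappa_i\colon[n_i]\to A$ satisfy
\[
\hF\kappa_i=\hF(\varphi_A\circ\EE\iota_i)=\psi_A\circ F\iota_i=\kappa_i .
\]
The injections of $A\oplus B$ are determined by their composites with
these, so they are preserved too. Hence $\hF$ preserves copairing, and
with it $\oplus$ and $\gamma$.

\underline{Uniqueness}: let $H$ be any such functor. It agrees with
$\hF$ on objects. It preserves injections and copairing, so
$Hs_A=t_A$, and $H\varphi_A=\psi_A$ by iteration. By
Lemma~\ref{lem:key}(b) in both categories,
$H(\term_{[e]}\otimes[n])=\term_{Fe}\otimes Fn$. Since dilations exist,
$H$ agrees with $G$ on $\Mat$. Applying $H$ to
$f=\varphi_B(s_Bf\varphi_A)s_A$ now gives \eqref{eq:def}.

\smallskip
(2) Let $A=[m_i]_i$ and $B=[n_j]_j$. In $\CPTP$ we have
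$\kappa_{(i,j)}=\kappa_i\otimes\kappa_j$, so naturality forces
\begin{equation}\label{eq:mu}
\mu_{A,B}\circ\kappa_{(i,j)}=\kappa_i\otimes\kappa_j .
\end{equation}
Take this as the definition; it gives the identity on matrix algebras.
By Lemma~\ref{lem:coproduct}, $\mu_{A,B}=\bigoplus_i\mu_{[m_i],B}$.
Each summand is a distributor \eqref{eq:S}, and is invertible because
it equals $\gamma'\circ\bigoplus_j\gamma'$.

\underline{Naturality}: for $f\colon A\to A'$ and $g\colon B\to B'$ we
must show that
$\mu\circ\hF(f\otimes g)=(\hF f\otimes\hF g)\circ\mu$. Precomposing
with $\kappa_{(i,j)}$ reduces this to the case where $A$ and $B$ are
matrix algebras. Abbreviate $s=s_{A'}$, $s'=s_{B'}$, $t=t_{A'}$ and
$t'=t_{B'}$. We have $(t\otimes t')\,\mu=\hF(s\otimes s')$, since both
sides restrict to $F\iota_i\otimes F\iota_j$ on the summand $(i,j)$.
The channels $sf$ and $s'g$ lie in $\Mat$, where $\hF=G$ preserves
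$\otimes$. So
\begin{align*}
(t\otimes t')\,\mu\,\hF(f\otimes g)
&=\hF(sf\otimes s'g)\\
&=\hF(sf)\otimes\hF(s'g)\\
&=(t\otimes t')(\hF f\otimes\hF g).
\end{align*}
By Lemma~\ref{lem:key}(a), $t\otimes t'$ has a left inverse, so it can
be cancelled.

\underline{Coherence}: restrict each equation of \eqref{eq:strong} to a
summand of its domain and apply \eqref{eq:mu}. In the order listed,
both sides become $\kappa_i$; then
$\kappa_i\otimes\kappa_j\otimes\kappa_l$; then
$(\kappa_j\otimes\kappa_i)\circ\gamma'_{Fm_i,Fn_j}$; and lastly
$\kappa_i\otimes\kappa_j$.

\smallskip
(3) The maps \eqref{eq:S} are identities exactly when $\mu$ is, and
then $\hF$ is strict. Conversely, a strict extension equals $\hF$ by
(1), and then $\mu$ is the identity by the uniqueness in (2).
\end{proof}

\begin{remark}
The right-hand side of Lemma~\ref{lem:key}(c) does not mention $\psi$,
and $t_A$ is monic. So $F$ carries at most one colax structure: in a
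theory with hiding, the measurements are determined by the pure
operations.
\end{remark}

Formula \eqref{eq:def} also gives the continuity statement of
\cite[Thm.~VI.10]{HS19}. The hom-sets of $\Isometry$ and $\CPTP$ carry
their norm topologies.

\begin{corollary}
Suppose that $\catD$ is enriched in topological spaces and that $F$ is
continuous on hom-sets. Then so is $\hF$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:dilation}, sending a dilation to its channel is a
continuous surjection
$q\colon\Isometry(m,mn\otimes n)\to\CPTP([m],[n])$. Its domain is
compact and its codomain is Hausdorff, so it is a quotient map. The
composite $G\circ q$ is $V\mapsto(\term\otimes Fn)\circ FV$, which is
continuous. Hence $G$ is continuous, and so is $\hF$, by
\eqref{eq:def}.
\end{proof}

\section{Completion by strict functors}
\label{sec:strict}

We show that the condition in Theorem~\ref{thm:main}(3) can fail
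(\S\ref{sec:counter}), and then how to do without it
(\S\ref{sec:rename}).

\subsection{An obstruction on objects}
\label{sec:counter}

Call a set with two monoid structures $(\oplus,N)$ and $(\otimes,I)$ a
\emph{near-rig} if $N\otimes x=N=x\otimes N$ and
$(x\oplus y)\otimes z=(x\otimes z)\oplus(y\otimes z)$. The objects of a
bipermutative category form a near-rig. Conversely, a near-rig becomes
a bipermutative category when we put exactly one morphism between any
two elements, because then all diagrams commute.

\begin{example}\label{ex:counter}
Let $\catP$ arise in this way from the polynomials in $x$ with natural
coefficients and zero constant term, where $p\oplus q=p+q$,
$p\otimes q=p(q(x))$, $N=0$ and $I=x$. Every object of $\catP$ is
terminal and initial. Setting $F0=0$ and $Fn=x^n$ for $n\geq1$ defines
a colax bipermutative functor $\Isometry\to\catP$. In $\CPTP$ we have
\[
[2]\otimes([1]\oplus[1])=[2,2]=[2]\oplus[2].
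\]
A strict extension would send the left-hand side to $(x+x)^2=4x^2$ and
the right-hand side to $2x^2$. So there is none.
\end{example}

The same happens for $(\EE,F)\colon\Isometry\to\CPTP\times\catP$,
although this target is equivalent to $\CPTP$. Nor can one simply
require both distributive laws to hold on objects, since $\CPTP$ would
then be excluded: $[1,2]\otimes[1,3]=[1,3,2,6]$ differs from
$[1,2]\oplus[3,6]$.

\subsection{Renaming the objects}
\label{sec:rename}

The remedy is the usual one in coherence theory~\cite{MacLane}, namely
to take formal expressions as objects.

\begin{definition}
Let $W$ be the near-rig with a generator $\gen n$ for each natural
number $n$, and relations $\gen0=N$, $\gen1=I$ and
$\gen m\otimes\gen n=\gen{mn}$. Let $\pi$ be the homomorphism from $W$
onto the objects of $\CPTP$ with $\pi\gen n=[n]$. The bipermutative
category $\CPTP^\sharp$ has objects $W$ and hom-sets
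$\CPTP(\pi x,\pi y)$, with the operations on morphisms taken from
$\CPTP$.
\end{definition}

Thus $\pi\colon\CPTP^\sharp\to\CPTP$ is a strict bipermutative functor
and an equivalence. We lift $(\EE,\varphi)$ to $\CPTP^\sharp$ by
$\EE n=\gen n$.

\begin{theorem}\label{thm:strict}
For every bipermutative category $\catD$ with terminal $I$, every colax
bipermutative functor $(F,\psi)\colon\Isometry\to\catD$ is extended by
exactly one strict bipermutative functor
$H\colon\CPTP^\sharp\to\catD$.
\end{theorem}

\begin{proof}
\underline{Existence}: consider triples $(A,X,\theta)$ in which
$\theta\colon\hF A\to X$ is an isomorphism. Add them componentwise, and
multiply them by
\[
(A,X,\theta)\otimes(B,Y,\theta')
=\big(A\otimes B,\;X\otimes Y,\;(\theta\otimes\theta')\mu_{A,B}\big).
\]
By \eqref{eq:strong} and the initiality of $N$, they satisfy the
near-rig laws. The triples $([n],Fn,\id)$ satisfy the relations of $W$.
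We therefore get a homomorphism $x\mapsto(\pi x,Hx,\theta_x)$, that is,
\begin{equation}\label{eq:theta}
\begin{gathered}
\theta_{\gen n}=\id,\qquad\theta_{x\oplus y}=\theta_x\oplus\theta_y,\\
\theta_{x\otimes y}=(\theta_x\otimes\theta_y)\,\mu_{\pi x,\pi y}.
\end{gathered}
\end{equation}
For $f\colon x\to y$ put $Hf=\theta_y\circ\hF(\pi f)\circ\theta_x^{-1}$.
By \eqref{eq:theta}, $H$ extends $(F,\psi)$ and preserves $\oplus$ and
$\gamma$. It preserves $\otimes$ and $\gamma'$ because $\mu$ is natural
and symmetric.

\underline{Uniqueness}: let $H'$ be another strict extension. It agrees
with $H$ on objects, since the $\gen n$ generate $W$. Let
$\sigma\colon\CPTP\to\CPTP^\sharp$ send $[n_i]_i$ to
$\bigoplus_i\gen{n_i}$ and each channel to itself. Then $H'\sigma=\hF$
by Theorem~\ref{thm:main}(1). Let $c_x\colon\sigma\pi x\to x$ be the
identity channel. Every $f\colon x\to y$ equals
$c_y\circ\sigma\pi f\circ c_x^{-1}$, so it suffices to show that
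$H'c_x=\theta_x$. We have $c_{\gen n}=\id$,
$c_{x\oplus y}=c_x\oplus c_y$ and
\[
c_{x\otimes y}=(c_x\otimes c_y)\circ c_{\sigma\pi x\otimes\sigma\pi y}.
\]
The maps $H'c_{\sigma A\otimes\sigma B}$ are natural in $A$ and $B$ and
are identities on matrix algebras, so they equal $\mu_{A,B}$ by
Theorem~\ref{thm:main}(2). Hence $H'c_x$ obeys the recursion
\eqref{eq:theta}.
\end{proof}

\section{Context}
\label{sec:context}

We close by saying what is borrowed, and how the argument differs from
its predecessors.

\subsection*{Comparison with the original proof}

The proof in \cite{HS19} is the only earlier one that we know. It works
in the dual category of unital maps, and factors each of them through a
$*$-homomorphism by Stinespring's theorem for C*-algebras. It puts that
homomorphism into Bratteli's normal form~\cite{Bratteli}, and then
determines when two such normal forms are equal
\cite[Prop.~V.5]{HS19}. This last step draws on the analysis of
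unitaries in two earlier sections, and on the dilation theory of matrix
algebras. The functor is defined on normal forms, so that functoriality
requires bringing a composite back into normal form.

Of these ingredients we keep only dilations for matrix algebras
(Lemma~\ref{lem:dilation}). Lemma~\ref{lem:key} replaces the others.
Formula \eqref{eq:def} involves no further choices, and its
functoriality is a cancellation.

\subsection*{Splitting idempotents}

The idea that classical data comes from splitting measurement
idempotents goes back to Selinger~\cite{Selinger}, and was developed in
\cite{HKS} and \cite{CST}. Extending a functor along retracts, as in
\eqref{eq:def}, is the standard way to use such a splitting.

The closest work is that of Andr\'es-Mart\'{\i}nez, Heunen and
Kaarsgaard~\cite{AHK}. They reach finite-dimensional C*-algebras and
trace-nonincreasing maps from unitaries in three universal steps, the
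last of which splits measurements. Describing a measurement by
recording its outcome and discarding the record is also standard. It is
done at the level of rig categories by Heunen and Kaarsgaard~\cite{HK}
and by Carette et al.~\cite{CHKRS}, who use the splitting to obtain
classical control. Neves and Salgado~\cite{NS} construct coproducts in
the idempotent splitting of the channels between matrix algebras.

Those works start from the idempotents and build a category in which
they split. The theorem of Huot and Staton instead concerns an
arbitrary target, whose coproducts and maps $\psi$ are given in advance
and whose idempotents need not split. What we add is the link between
the two: by Lemma~\ref{lem:key} and Corollary~\ref{cor:key}, the axioms
of a colax functor already force $\psi$ to split the measurement
idempotent through the given coproduct. We are not aware of an earlier
derivation of the theorem along these lines, nor of an earlier
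discussion of the obstruction in Section~\ref{sec:strict}.

\subsection*{Overall summary}

A channel between matrix algebras is a Gram matrix, and this extends
any interpretation of isometries to such channels
(Section~\ref{sec:matrix}). Measurement is hiding, and this carries the
extension to all finite-dimensional C*-algebras
(Section~\ref{sec:channels}). The resulting universal property is
strict once the objects are named freely (Section~\ref{sec:strict}).

\end{document}
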